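\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{^{\mathsf T}}

\title{Critical Points of Nonnegative Matrices with Real Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Johnson conjectured that the critical points of the characteristic
polynomial of a nonnegative matrix again form the spectrum of a
nonnegative matrix. Monov made the weaker conjecture that their power sums
are nonnegative. Both were recently refuted by means of directed cycles.
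We study the two conjectures for real spectra. We settle Johnson's
conjecture for symmetric matrices: it fails in every order $n\ge8$, even
if arbitrarily many zeros may be appended, and it fails for a regular
graph. In contrast, for every nonnegative matrix of order $n$ with real
spectrum, the first $n$ power sums of the critical points are nonnegative.
All power sums are nonnegative if the least eigenvalue stays at relative
distance $(1+\log n)/(n-1)$ from the negative of the spectral radius. The
same conclusion holds, for all derivatives, if the matrix is symmetric and
every block of its graph can be made bipartite by deleting a vertex.
Monov's conjecture for real spectra remains open outside these cases.
The proofs use the Frobenius normal form, interpolation between a spectral
measure and its reflection, and a real-rooted deformation of odd cycle
weights.
\end{abstract}

\section{Introduction}\label{sec:introduction}

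A list of $n$ complex numbers is \emph{realizable} if it is the spectrum,
with multiplicities, of an entrywise nonnegative $n\times n$ matrix. The
nonnegative inverse eigenvalue problem asks for a description of these
lists; see \cite{JMPP} for a survey. Its restrictions to real lists and to
symmetric matrices are classical problems in their own right, and they
have different answers \cite{JLL}. The basic necessary condition is that
every power sum of the list is nonnegative, since it is the trace of a
power of the matrix. Boyle and Handelman \cite{BH} showed that strict
forms of this condition and of the Perron condition suffice once enough
zeros are appended.

Two conjectures concern the effect of differentiation. Write
$p_A(z)=\det(zI-A)$, and call the zeros of $p_A'$ the \emph{critical
points} of $A$. The polynomial $p_A'/n$ is the average of the
characteristic polynomials of the principal submatrices of order $n-1$.
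Johnson conjectured that the critical points of a nonnegative matrix form
a realizable list, and Monov conjectured that their power sums are
nonnegative; see \cite[Conjectures~1.1 and~1.2]{HMPT}. As reported there,
Cronin and Laffey proved Johnson's conjecture for $n\le4$, and for $n\le6$
when the trace is zero. Hoover, McCormick, Paparella and Thrall
\cite{HMPT} proved it for several further classes. These include two
classical families of real spectra, those of Sule\u{\i}manova and of
Ciarlet, and the nonnegative matrices diagonalized by a complex Hadamard
matrix. Colbrook and Stepaniants \cite{CS} recently refuted both
conjectures, obtaining a negative power sum from permutation matrices of
directed cycles.

We ask what remains true when the spectrum is real, and in particular when
the matrix is symmetric. We know of no earlier counterexample to either
conjecture under these hypotheses. We decide Johnson's conjecture in both
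settings. For Monov's conjecture we obtain three positive results, which
fall short of a complete solution.

\subsection{Failure of realizability}

\begin{theorem}\label{thm:johnson}
Let $n\ge8$.
\begin{enumerate}
\item[\textup{(a)}] There is a symmetric nonnegative matrix of order $n$
whose list of critical points is not realizable, and does not become
realizable when any number of zeros is appended.
\item[\textup{(b)}] For every $N\ge0$, there is a symmetric matrix of
order $n$ with positive entries whose critical points, together with $N$
zeros, do not form a realizable list.
\end{enumerate}
The adjacency matrix of the $6$-regular graph
$K_{6,6}\sqcup K_{3,3,3}\sqcup K_{2,2,2,2}$ also has the property
in~\textup{(a)}.
\end{theorem}

The realizing matrix is not required to be symmetric. Thus
Theorem~\ref{thm:johnson} refutes both the real and the symmetric form of
Johnson's conjecture.

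\subsection{Power sums of the critical points}

For a nonconstant polynomial $f$, let $s_k(f)$ be the sum of the $k$th
powers of its zeros, counted with multiplicity. If $f$ is real-rooted,
then so are its nonconstant derivatives, and only the odd power sums are
in question. They satisfy the following identity.

\begin{theorem}\label{thm:moments}
Let $f$ be a real-rooted polynomial of degree $n\ge2$. There are numbers
$c_1,c_2,\ldots\ge0$, depending on $f$, such that for every odd $k$,
\begin{equation}\label{eq:identity}
 s_k(f')=\frac{n-k}{n}\,s_k(f)
 +\frac kn\sum_{j=1}^{(k-1)/2}c_j\,s_{k-2j}(f).
\end{equation}
Consequently, every nonnegative matrix $A$ of order $n$ with real spectrum
satisfies
\begin{equation}\label{eq:low-moments}
 s_k\bigl(p_A^{(d)}\bigr)\ge0
 \qquad(1\le d\le n-1,\quad 1\le k\le n-d+1).
\end{equation}
\end{theorem}

For $d=1$ this is Monov's inequality for all $k\le n$. It fails in this
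range without the assumption of real spectrum
(Remark~\ref{rem:real-needed}). A small gap at the bottom of the spectrum
gives the remaining powers.

\begin{corollary}\label{cor:gap}
Let $A$ be a nonnegative matrix of order $n\ge3$ with real eigenvalues
$\lambda_1\ge\cdots\ge\lambda_n$. If
\begin{equation}\label{eq:gap}
 \lambda_1+\lambda_n\ge\frac{1+\log n}{n-1}\,\lambda_1,
\end{equation}
then $s_k(p_A')\ge0$ for every $k\ge1$.
\end{corollary}

The next result needs no gap. The \emph{graph} of a symmetric matrix $A$
has an edge $ij$ whenever $i\ne j$ and $a_{ij}\ne0$. A \emph{block} of a
graph is a maximal connected subgraph with no cut vertex of its own.

\begin{theorem}\label{thm:blocks}
Let $A$ be a symmetric nonnegative matrix of order $n$. Suppose that every
block of its graph can be made bipartite by deleting at most one vertex.
Then $s_k(p_A^{(d)})\ge0$ for all $k\ge1$ and $1\le d\le n-1$.
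\end{theorem}

The diagonal entries in Theorem~\ref{thm:blocks} are arbitrary nonnegative
numbers. The theorem applies to the matrices of order $n$ constructed for
Theorem~\ref{thm:johnson}(a), whose graphs consist of an edge, two
triangles, and isolated vertices. These matrices therefore satisfy Monov's
conjecture and violate Johnson's.

\subsection{Proof strategy}

Theorem~\ref{thm:johnson} uses the fact that a repeated Perron root forces
reducibility. This is the classical reason why $(3,3,-2,-2,-2)$ is not
realizable \cite{JMPP}. A triple Perron root survives differentiation as a
double root. If the trace is zero, realizability then imposes an exact
linear relation on the other critical points, and we arrange that no such
relation holds.

For Theorem~\ref{thm:moments}, we write the change in the power sums as
the logarithm of a moment series, as in the Markov--Krein correspondence
\cite{Kerov}. Interpolation between the spectral measure and its
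reflection reduces the odd part of this logarithm to the even coefficients
of reciprocal moment series. These have a fixed sign, by a variant of
Kaluza's lemma \cite{Kaluza}.

For Theorem~\ref{thm:blocks}, we multiply the weight of every odd cycle by
a parameter. We represent the resulting polynomial by random signs, in the
manner of Godsil and Gutman \cite{GG}, and obtain its real-rootedness from
the method of Marcus, Spielman and Srivastava \cite{MSS}. Hunter's
inequality \cite{Hunter} then shows that the odd power sums increase with
the parameter.

Sections~\ref{sec:realizability}, \ref{sec:moments}
and~\ref{sec:cycles} contain these three arguments.
Section~\ref{sec:questions} states what is left open.

\section{Symmetric counterexamples to Johnson's conjecture}
\label{sec:realizability}

\subsection{A splitting condition}

\begin{lemma}\label{lem:splitting}
Let $A$ be a symmetric nonnegative matrix with zero diagonal whose largest
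eigenvalue $\rho>0$ has multiplicity three. Let $\Gamma$ be the list of
its critical points other than $\rho$. If the critical points of $A$,
together with some number of zeros, form a realizable list, then $\Gamma$
can be partitioned into two sublists, each with sum $-\rho$.
\end{lemma}

\begin{proof}
The critical points lie in $[-\rho,\rho]$, and exactly two of them equal
$\rho$. Their sum is $\frac{n-1}{n}\Tr A=0$, where $n$ is the order of
$A$. Hence $\Gamma$ has sum $-2\rho$.

Let $B$ realize the extended list. After a simultaneous permutation of
rows and columns, $B$ is block triangular with diagonal blocks that are
irreducible or of order one. Since $B$ is nonnegative and $\Tr B=0$, every
diagonal block has trace zero. Choose a diagonal block with eigenvalue
$\rho$. Its spectral radius is $\rho$, so this eigenvalue is simple in the
block by the Perron--Frobenius theorem. The other nonzero eigenvalues of
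the block form a sublist of $\Gamma$ with sum $-\rho$. The complementary
sublist has the same sum.
\end{proof}

We also use the following standard description. A zero of multiplicity $m$
of a real-rooted polynomial $p$ is a zero of $p'$ of multiplicity $m-1$.
Between consecutive distinct zeros, $p'/p$ decreases strictly from
$+\infty$ to $-\infty$, so each such interval contains one simple zero of
$p'$. There are no other zeros of $p'$.

\subsection{The constructions}

\begin{proof}[Proof of Theorem~\ref{thm:johnson}]
For $0\le a<1$, put
\[
 B_a=\begin{pmatrix}
 0&1+a&\sqrt{1-a}\\
 1+a&0&\sqrt{1-a}\\
 \sqrt{1-a}&\sqrt{1-a}&0
 \end{pmatrix}.
\]
The vector $(1,-1,0)\T$ has eigenvalue $-1-a$. On its orthogonal
complement the characteristic polynomial is $z^2-(1+a)z-2(1-a)$, with
zeros $2$ and $-1+a$. Let $r=n-8$, and set
\[
 A_a=\begin{pmatrix}0&2\\2&0\end{pmatrix}\oplus B_0\oplus B_a\oplus0_r,
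\]
where $0_r$ is the zero matrix of order $r$. Its characteristic polynomial
is
\[
 p_a(z)=(z-2)^3(z+2)(z+1)^2\bigl((z+1)^2-a^2\bigr)z^r .
\]
We prove (a) for $A_a$ with $a>0$ sufficiently small.

Apart from $\max(r-1,0)$ copies of $0$, the list $\Gamma$ of
Lemma~\ref{lem:splitting} consists of
\[
 \alpha\ <\ -1+\eta_-\ <\ -1\ <\ -1+\eta_+\ <\ \beta\ <\ \gamma,
 \qquad -a<\eta_-<0<\eta_+<a,
\]
where $\beta$ is omitted if $r=0$. As $a\downarrow0$, the numbers
$\alpha,\beta,\gamma$ tend to the zeros $\alpha_0,\beta_0,\gamma_0$ of
$p_0'$ that lie between consecutive distinct zeros of $p_0$. Thus
$\alpha_0\in(-2,-1)$ and, if $r\ge1$, $\beta_0\in(-1,0)$. Neither number
is an integer.

If $r\ge1$, then $\alpha_0+\beta_0$ is not an integer either. Otherwise
it would equal $-2$. Since $\Gamma$ has sum $-4$, we have
$\alpha_0+\beta_0+\gamma_0=-1$, and so $\gamma_0=1$. This is impossible,
because
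\[
 \frac{p_0'(1)}{p_0(1)}=-3+\frac13+2+r\ne0 .
\]
We may therefore fix $0<a<1/3$ so small that no sublist of $\Gamma$ which
omits $\gamma$ and contains $\alpha$ or $\beta$ has an integer sum.

Suppose that $\Gamma$ splits into two sublists with sum $-2$, and consider
the one that omits $\gamma$. It contains neither $\alpha$ nor $\beta$, so
its nonzero entries are exactly two of $-1+\eta_-$, $-1$, and $-1+\eta_+$.
Since $\eta_-$ and $\eta_+$ are nonzero, it follows that
$\eta_+=-\eta_-$. Call this number $\eta$. We have
\[
 \frac{p_a'(-1+x)}{p_a(-1+x)}
 =\frac2x+\frac{2x}{x^2-a^2}+\frac3{x-3}+\frac1{x+1}+\frac r{x-1},
\]
and the right side vanishes at both $x=\eta$ and $x=-\eta$. Adding the two
equations gives
\[
 \frac{18}{\eta^2-9}+\frac{2(r-1)}{\eta^2-1}=0,
 \qquad\text{that is,}\qquad \eta^2=\frac{9r}{r+8}.
\]
Hence $\eta=0$ if $r=0$, and $\eta^2\ge1$ if $r\ge1$. Both contradict
$0<\eta<a$. Lemma~\ref{lem:splitting} now proves (a).

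For (b), we recall why the realizable lists of a fixed length form a
closed set. A realizing matrix may be replaced by the direct sum of the
diagonal blocks in its Frobenius normal form. Conjugating each irreducible
block by the diagonal matrix of its Perron vector makes its row sums equal
to its spectral radius. Thus every realizable list has a realization whose
entries are bounded by the largest modulus in the list, and compactness
gives closedness. Now let $J$ be the all-ones matrix. The critical points
of $A_a+\varepsilon J$ tend to those of $A_a$ as $\varepsilon\downarrow0$.
By (a) and closedness in length $n-1+N$, the matrix $A_a+\varepsilon J$
satisfies (b) for all sufficiently small $\varepsilon>0$.

Finally, the graph in the statement has characteristic polynomial
\[
 p(z)=(z-6)^3(z+6)(z+3)^2(z+2)^3z^{20}.
\]
The nonzero entries of $\Gamma$ are $-3,-2,-2$ and the four zeros
$x_1<x_2<x_3<x_4$ of
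\[
 \frac{p'(x)}{p(x)}
 =\frac3{x-6}+\frac1{x+6}+\frac2{x+3}+\frac3{x+2}+\frac{20}x .
\]
This function is positive at $-5.9$, $-2.9$, $-1.8$ and negative at
$-5.7$, $-2.7$, $-1.6$. Therefore
\[
 x_1\in(-5.9,-5.7),\qquad x_2\in(-2.9,-2.7),\qquad x_3\in(-1.8,-1.6).
\]
The fractional parts of $x_1,x_2,x_3$ are positive and have sum less than
one, so no nonempty subset of these three numbers has an integer sum. A
sublist of $\Gamma$ that omits $x_4$ and has sum $-6$ would thus have all
its nonzero entries among $-3,-2,-2$. There is no such sublist, and
Lemma~\ref{lem:splitting} completes the proof.
\end{proof}

\section{Odd power sums under differentiation}\label{sec:moments}

All series in this section are formal power series in $t$. The
\emph{moment series} of a finitely supported probability measure $\nu$ on
$\mathbb R$ is
\[
 \int\frac{d\nu(x)}{1-tx}=\sum_{j\ge0}t^j\int x^j\,d\nu(x).
\]

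\begin{lemma}\label{lem:reciprocal}
If $M$ is such a moment series and $1/M=1-\sum_{j\ge1}b_jt^j$, then
$b_{2j}\ge0$ for every $j\ge1$.
\end{lemma}

\begin{proof}
If $\nu$ is a point mass at $a$, then $1/M=1-at$. Otherwise, choose an
orthonormal basis of $L^2(\nu)$ that begins with the constant function
$1$. Multiplication by $x$ has a real symmetric matrix
\[
 X=\begin{pmatrix}a&u\T\\u&C\end{pmatrix}
\]
in this basis, and $M$ is the upper left entry of $(I-tX)^{-1}$. The Schur
complement formula gives
\[
 \frac1M=1-at-t^2u\T(I-tC)^{-1}u.
\]
Thus $b_{2j}=u\T C^{2j-2}u=\lVert C^{j-1}u\rVert^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $\lambda_1,\ldots,\lambda_n$ be the zeros of $f$, and let
$\mu_1,\ldots,\mu_{n-1}$ be those of $f'$. The uniform measure on the list
of the $\lambda_i$ has moment series
\[
 M(t)=1+\frac1n\sum_{j\ge1}s_j(f)t^j .
\]
The identity $f'(z)=f(z)\sum_i(z-\lambda_i)^{-1}$, with $z=1/t$, gives
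$\prod_i(1-\mu_it)=M(t)\prod_i(1-\lambda_it)$. Taking logarithms, we
obtain
\begin{equation}\label{eq:log}
 s_k(f')=s_k(f)-k\,[t^k]\log M(t),
\end{equation}
where $[t^k]$ extracts the coefficient of $t^k$.

Write $M=E+O$, where $E$ is even and $O$ is odd. For $-1\le\theta\le1$,
the series $M_\theta=E+\theta O$ is the moment series of the probability
measure
\[
 \frac1n\sum_{i=1}^n\left(
 \frac{1+\theta}2\,\delta_{\lambda_i}
 +\frac{1-\theta}2\,\delta_{-\lambda_i}\right).
\]
The coefficients of $\log M_\theta$ and $1/M_\theta$ are polynomials in
$\theta$, so we may differentiate and integrate coefficientwise. The odd
part of $\log M$ is
\begin{equation}\label{eq:odd-part}
 \frac12\bigl(\log M_1-\log M_{-1}\bigr)
 =O\cdot\frac12\int_{-1}^1\frac{d\theta}{M_\theta}.
\end{equation}
Since $M_{-\theta}(t)=M_\theta(-t)$, the integral is an even series. By
Lemma~\ref{lem:reciprocal},
\[
 \frac12\int_{-1}^1\frac{d\theta}{M_\theta}
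 =1-\sum_{j\ge1}c_jt^{2j},\qquad c_j\ge0.
\]
For odd $k$, equation \eqref{eq:odd-part} therefore yields
\[
 [t^k]\log M=\frac1n\Bigl(s_k(f)-\sum_{j=1}^{(k-1)/2}c_js_{k-2j}(f)\Bigr).
\]
Substitution in \eqref{eq:log} proves \eqref{eq:identity}.

If $A$ is nonnegative, then $s_k(p_A)=\Tr A^k\ge0$ for every $k$. For odd
$k$, inequality \eqref{eq:low-moments} follows by induction on $d$: apply
\eqref{eq:identity} to $p_A^{(d-1)}$, which is real-rooted of degree
$n-d+1\ge k$. For even $k$ it holds because the zeros are real.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The critical points lie in $[\lambda_n,\lambda_1]$, so we may assume that
$\lambda_n<0$. We first show that the largest critical point $\mu_1$
satisfies
\begin{equation}\label{eq:mu-one}
 \mu_1\ge\frac{n-2}{n-1}\,\lambda_1 .
\end{equation}
If $\lambda_1=\lambda_2$, then $\mu_1=\lambda_1$. Otherwise
$\lambda_2<\mu_1<\lambda_1$, and Cauchy--Schwarz together with
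$\Tr A\ge0$ gives
\[
 \frac1{\lambda_1-\mu_1}=\sum_{i=2}^n\frac1{\mu_1-\lambda_i}
 \ge\frac{(n-1)^2}{(n-1)\mu_1+\lambda_1}.
\]
This rearranges to \eqref{eq:mu-one}. By \eqref{eq:gap},
\[
 |\lambda_n|
 \le\left(1-\frac1{n-1}\right)\left(1-\frac{\log n}{n-1}\right)\lambda_1
 \le n^{-1/(n-1)}\mu_1 .
\]
For odd $k>n$ it follows that
$s_k(p_A')\ge\mu_1^k-(n-2)|\lambda_n|^k\ge0$. Even $k$ is immediate, and
Theorem~\ref{thm:moments} covers $k\le n$.
\end{proof}

\begin{remark}\label{rem:real-needed}
The assumption of real spectrum is needed in \eqref{eq:low-moments}.
Following the use of directed cycles in \cite{CS}, take the permutation
matrix of order $19$ with characteristic polynomial
$f=(z^5-1)(z^6-1)(z^8-1)$. Formula \eqref{eq:log} holds for complex zeros
as well. Here $s_j(f)=0$ unless $j$ is divisible by $5$, $6$, or $8$, and
the only partition of $19$ into such numbers is $5+6+8$. Hence
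\[
 s_{19}(f')=-19\cdot2\cdot\frac{5\cdot6\cdot8}{19^3}<0 .
\]
\end{remark}

\begin{remark}\label{rem:range-needed}
The inequalities $s_k(f)\ge0$ alone cannot give all powers, even for real
zeros. Let $f=(z-22)(z-15)^2(z+20)^2$. For odd $k$,
\[
 20^{-k}s_k(f)=(11/10)^k+2(3/4)^k-2>0,
\]
by direct calculation for $k\le7$ and because $(11/10)^9>2$. On the other
hand, $f'(20)/f(20)=-1/20<0$, so the largest zero of $f'$ is less than
$20$. Since $-20$ is a zero of $f'$, we have $s_k(f')<0$ for all large odd
$k$.
\end{remark}

\section{Deformation of the odd cycle weights}\label{sec:cycles}

Throughout this section, $A$ satisfies the hypotheses of
Theorem~\ref{thm:blocks}, and $V=\{1,\ldots,n\}$.

\subsection{The deformed polynomials}

By a \emph{cycle} we mean a cyclic permutation $C$ of a nonempty set
$V(C)\subseteq V$; lengths one and two are allowed. Its weight is
$a(C)=\prod_{i\in V(C)}a_{i,C(i)}\ge0$. For $S\subseteq V$ and
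$0\le\tau\le1$, define
\begin{equation}\label{eq:deformed}
 p_{\tau,S}(z)=\sum_{\mathcal C}
 \tau^{o(\mathcal C)}z^{|S|-v(\mathcal C)}
 \prod_{C\in\mathcal C}\bigl(-a(C)\bigr).
\end{equation}
The sum is over all families $\mathcal C$ of disjoint cycles in $S$,
including the empty family. Here $v(\mathcal C)$ is the total length of
the cycles, and $o(\mathcal C)$ is the number of cycles of odd length.
Expansion of the determinant gives $p_{1,V}=p_A$. Directly from
\eqref{eq:deformed},
\begin{align}
 p_{0,V}(-z)&=(-1)^np_{0,V}(z),\label{eq:parity}\\
 \partial_\tau p_{\tau,V}
 &=-\sum_{C\text{ odd}}a(C)\,p_{\tau,V\setminus V(C)} .
 \label{eq:tau-derivative}
\end{align}

A polynomial is \emph{stable} if it does not vanish when all its variables
have positive imaginary part. We use the following standard facts; see
\cite{BB,MSS,Wagner}. If a polynomial is stable, then differentiating it
in one variable, applying $1-\partial_y$ in one variable $y$, or setting
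one variable equal to a real number gives a stable polynomial or zero. We
also use the identity
\begin{equation}\label{eq:mss}
 \E\det(X-uu\T)
 =(1-\partial_y)\det\bigl(X+y\,\E uu\T\bigr)\Big|_{y=0}
\end{equation}
from \cite[Section~4]{MSS}. It holds for every square matrix $X$ and every
finitely supported real random vector $u$: for invertible $X$, both sides
equal $\det(X)\,(1-\Tr(X^{-1}\E uu\T))$.

\begin{lemma}\label{lem:stable}
For $0\le\tau\le1$ and $v\in S\subseteq V$, the polynomial
$p_{\tau,S}(z)+y\,p_{\tau,S\setminus\{v\}}(z)$ is stable in $(z,y)$.
\end{lemma}

\begin{proof}
The hypothesis on blocks passes to principal submatrices, so we may assume
that $S=V$. For each nonbipartite block $B$, choose a vertex $v_B$ and a
bipartition $(X_B,Y_B)$ of $B-v_B$. Let $F_B$ be the set of edges between
$v_B$ and $Y_B$. Take independent random signs $\varepsilon_B$ with mean
$\tau$. Form the symmetric matrix $A_\varepsilon$ from $A$ by multiplying
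the entries on $F_B$ by $\varepsilon_B$, for each $B$, and multiplying the
diagonal by $\tau$.

A cycle of length at least three and nonzero weight lies in a single
block. If this block $B$ is nonbipartite, then the cycle uses exactly one
edge of $F_B$ when its length is odd, and zero or two such edges when its
length is even. Thus all even cycles, including those of length two, keep
their weights. An odd cycle of length at least three in $B$ acquires the
factor $\varepsilon_B$, and a cycle of length one acquires the factor
$\tau$. Disjoint odd cycles of length at least three lie in different
blocks, because every such cycle in $B$ contains $v_B$. By independence,
the polynomial
\[
 Q(z_1,\ldots,z_n)=\E\det\bigl(\diag(z_1,\ldots,z_n)-A_\varepsilon\bigr)
\]
becomes $p_{\tau,V}(z)+y\,p_{\tau,V\setminus\{v\}}(z)$ when $z_v=z+y$ and
all the other variables equal $z$. It suffices to prove that $Q$ is
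stable.

Let $e_1,\ldots,e_n$ be the coordinate vectors, and put
\[
 b_B=\sum_{i\in Y_B}a_{v_Bi}\,e_i,\qquad u_B=e_{v_B}+\varepsilon_Bb_B.
\]
Then $A_\varepsilon=H+\sum_Bu_Bu_B\T$ for a deterministic real symmetric
matrix $H$. Repeated use of \eqref{eq:mss} gives
\[
 Q=\prod_B(1-\partial_{y_B})
 \det\Bigl(\diag(z_1,\ldots,z_n)-H+\sum_By_B\,\E u_Bu_B\T\Bigr)
 \Big|_{\text{all }y_B=0}.
\]
When all variables have positive imaginary part, the matrix in this
determinant has positive definite imaginary part and is invertible. The
determinant is therefore stable. Since $Q$ is not the zero polynomial, it
is stable as well.
\end{proof}

Superscripts in parentheses below denote derivatives with respect to $z$.

\begin{lemma}\label{lem:ratio}
Let $0\le\tau\le1$, let $v\in S\subseteq V$, and let $0\le d\le|S|-1$.
There are finitely many real numbers $\xi_i$ and weights $\omega_i\ge0$
such that
\[
 \frac{p_{\tau,S\setminus\{v\}}^{(d)}(z)}{p_{\tau,S}^{(d)}(z)}
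 =\sum_i\frac{\omega_i}{z-\xi_i}.
\]
\end{lemma}

\begin{proof}
Call the quotient $R(z)$. By Lemma~\ref{lem:stable}, the nonzero
polynomial $p_{\tau,S}^{(d)}(z)+y\,p_{\tau,S\setminus\{v\}}^{(d)}(z)$ is
stable. Setting $y=0$ shows that the real polynomial $p_{\tau,S}^{(d)}$
has only real zeros. Moreover, $1+yR(z)\ne0$ whenever $z$ and $y$ lie in
the upper half-plane. Hence $\operatorname{Im}R(z)\le0$ for
$\operatorname{Im}z>0$. This sign condition forces every pole of the real
rational function $R$ to be simple with positive residue. Since $R$
vanishes at infinity, its partial fraction expansion has the stated form.
\end{proof}

\subsection{Monotonicity of the odd power sums}

Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$.
For large $|z|$,
\begin{equation}\label{eq:complete}
 \prod_{i=1}^\ell\frac1{z-\xi_i}
 =\sum_{j\ge0}h_j(\xi_1,\ldots,\xi_\ell)\,z^{-\ell-j}.
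\end{equation}
Hunter's inequality \cite{Hunter} states that $h_j\ge0$ on
$\mathbb R^\ell$ for even $j$. It also follows from the familiar formula
$j!\,h_j(\xi_1,\ldots,\xi_\ell)=\E(\sum_i\xi_iZ_i)^j$, where the $Z_i$ are
independent exponential variables with mean one.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Since $p_A^{(d)}$ is real-rooted, we need only consider odd $k$. Put
$P_\tau=p_{\tau,V}^{(d)}$. Its degree is $n-d$, and its leading
coefficient $c$ does not depend on $\tau$. As formal series in $1/z$,
\[
 \log\frac{P_\tau(z)}{c\,z^{n-d}}
 =-\sum_{j\ge1}\frac{s_j(P_\tau)}{j}\,z^{-j}.
\]
Differentiating in $\tau$ and using \eqref{eq:tau-derivative}, we obtain
\begin{equation}\label{eq:monotone}
 \frac{d}{d\tau}s_k(P_\tau)
 =k\sum_{C\text{ odd}}a(C)\,[z^{-k}]\,
 \frac{p_{\tau,V\setminus V(C)}^{(d)}(z)}{p_{\tau,V}^{(d)}(z)} .
\end{equation}

Fix a cycle $C$ of odd length $\ell$. If $n-\ell<d$, then its term in
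\eqref{eq:monotone} vanishes. Otherwise, delete the vertices of $C$ one at
a time. This writes the quotient as a product of $\ell$ quotients of the
kind in Lemma~\ref{lem:ratio}. It is therefore a nonnegative linear
combination of products \eqref{eq:complete} with real $\xi_i$. In each
product, the coefficient of $z^{-k}$ is zero if $k<\ell$, and is
$h_{k-\ell}(\xi_1,\ldots,\xi_\ell)$ otherwise. Since $k-\ell$ is even,
this coefficient is nonnegative.

Thus $s_k(P_\tau)$ is nondecreasing on $[0,1]$. By \eqref{eq:parity}, the
zeros of $P_0$ are symmetric about the origin, so $s_k(P_0)=0$.
Consequently, $s_k(p_A^{(d)})=s_k(P_1)\ge0$.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:johnson} decides Johnson's conjecture for symmetric
matrices of every order at least eight. We have not determined the order
at which it first fails.

\begin{problem}
What is the least order of a symmetric nonnegative matrix whose critical
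points do not form a realizable list?
\end{problem}

The main question left open concerns the high odd powers.

\begin{problem}
Does every nonnegative matrix $A$ with real spectrum, or at least every
symmetric one, satisfy $s_k(p_A')\ge0$ for all $k$?
\end{problem}

In a counterexample of order $n$, the exponent $k$ must be odd and larger
than $n$, and \eqref{eq:gap} must fail. In the symmetric case, some block
of the graph must also remain nonbipartite after the deletion of any one
vertex. By Remark~\ref{rem:range-needed}, a positive answer requires more
information about $A$ than the reality of its spectrum and the
inequalities $\Tr A^k\ge0$.

\end{document}
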